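\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The second order planning problem]{The second order planning problem in Mean Field Games and the exact controllability of degenerate Fokker--Planck equations}
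\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second order planning problem of mean field game theory is well posed for any Lipschitz, possibly degenerate, diffusion and for Hamiltonians and local couplings of arbitrary power growth. A weak solution exists whenever the initial and final probability measures are joined by one curve of finite action. Its density and flux are unique, although nothing is required of the value function at the initial or final time. We also solve the underlying exact controllability problem: the measures that a degenerate Fokker--Planck equation reaches with a drift of finite $L^p$ cost are characterized by their rate of approximation, in the Wasserstein distance, by measures smoothed with a band-limited kernel in the directions of the noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

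This paper deals with the second order planning problem of mean field game theory, that is, with the system
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
-\partial_t u-A_{ij}(x)\partial_{ij}u+H(x,\nabla u)=f(x,m) & \text{in } (0,T)\times\T^d,\\
\partial_t m-\partial_{ij}(A_{ij}(x)m)-\nabla\cdot(mD_\xi H(x,\nabla u))=0 & \text{in } (0,T)\times\T^d,\\
m(0)=m_0,\quad m(T)=m_T, &
\end{array}\right.
\end{equation}
where repeated indices are summed. We are given two probability measures $m_0,m_T\in\sP(\T^d)$, a convex Hamiltonian $H$ growing like $|\xi|^r$, an increasing coupling $f$ growing like $m^{q-1}$, and a matrix $A=\sigma\sigma^\top$ with $\sigma:\T^d\to\R^{d\times n}$ Lipschitz. The rank of $A$ may vary and may drop to zero. We ask for which data a solution exists, and whether it is unique.

Mean field games were introduced in \cite{LL07,HMC06} to describe Nash equilibria among many small players, and the planning problem is due to P.-L. Lions \cite{Lio}. In \eqref{eq:P} each agent chooses the drift $v$ of
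\begin{equation}\label{eq:SDE}
{\rm d}X_t=v\dd t+\sqrt2\,\sigma(X_t)\dd B_t .
\end{equation}
He pays the running cost $H^*(X_t,-v)+f(X_t,m(t,X_t))$ and the final cost $u(T,X_T)$. A planner has to design this final cost so that, at equilibrium, the population ends in the distribution $m_T$. The noise works against the planner. Before solving \eqref{eq:P} one must therefore know whether the Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_t m-\partial_{ij}(A_{ij}m)+\nabla\cdot(mv)=0
\end{equation}
can be driven to $m_T$ at all by a drift in $L^p(m)$, where $p=r/(r-1)$ is the growth exponent of $H^*$.

For $A=0$, weak solutions were constructed by Graber, M\'esz\'aros, Silva and Tonon \cite{GMST19} when $r>d(q-1)$, and by Orrieri, Porretta and Savar\'e \cite{OPS19} when $r=2$. In the presence of noise, Lions \cite{Lio} treated essentially quadratic Hamiltonians, and the reference result is due to Porretta.

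\begin{theorem}[\cite{Por13,Por14}]\label{thm:Por}
Suppose that $A$ is the identity, $f$ is continuous and nondecreasing in $m$, $H$ is $C^1$ and convex with quadratic growth, and $m_0,m_T$ are positive $C^1$ densities. Then \eqref{eq:P} has a weak solution. For strictly convex $H$ it is unique, up to a constant added to $u$.
\end{theorem}

One-dimensional problems are studied in \cite{BFG22}. Degenerate noise has been considered in linear-quadratic models \cite{CGP18}, and recently for kinetic dynamics by means of Schr\"odinger bridges \cite{BDH26}. When the final cost is prescribed instead of $m_T$, degenerate systems were solved by Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT15}, under the restriction $r\ge q/(q-1)$ if $A\not\equiv0$.

As for the controllability of \eqref{eq:FP}, the case of Brownian noise and $p=2$ belongs to the theory of the Schr\"odinger problem, where the answer is given by the entropy \cite{Bla92,Leo14}. Further results for nondegenerate noise concern regular targets \cite{Por14,EKB17,Bar23} or costs of at most quadratic growth \cite{Mik24}. A dual formula for the minimal cost is available in great generality \cite{TT13}, but it does not say when this cost is finite.

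In \cite[Section 4]{GMST19} two problems are singled out as open: the well-posedness of the second order, possibly degenerate, planning problem, and the exact controllability of the Fokker--Planck equation between general measures, a question that goes back to Lions. Our goal is to answer both.

We follow the variational approach of \cite{CGPT15,GMST19}. System \eqref{eq:P} is the optimality condition for the minimization of the action
\[
\cB(m,v)=\int_0^T\!\!\int_{\T^d}\big[mH^*(x,-v)+F(x,m)\big]\dd x\dd t,\qquad \partial_mF=f,
\]
among the solutions of \eqref{eq:FP} joining $m_0$ to $m_T$. Three difficulties are new. First, we have no bound on $u$ and no trace at the final time. We obtain interior estimates by testing the Hamilton--Jacobi equation against the mollifications of $m$ at all scales simultaneously. Second, to prove uniqueness without traces we must reconnect two curves near $t=T$ at a small cost. This calls for a quantitative backward uniqueness estimate for \eqref{eq:FP} in the Wasserstein distance. Third, degenerate noise does not regularize, and reachable measures can be singular. To run the diffusion backwards we apply kernels of changing sign to probability measures, and we control the result through a cancellation property of the Wasserstein distance.

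Section \ref{sec:wp} treats the well-posedness of \eqref{eq:P}, taking one approximation result for granted. Section \ref{sec:ctrl} proves that result and solves the controllability problem. Section \ref{sec:open} lists some open questions.

We close the introduction with the main results. The hypotheses (H1)--(H3) are stated in Section \ref{sec:ass}; they allow any $r>1$ and any $q>1$.

\begin{theorem}[Well-posedness]\label{thm:main1}
Assume {\rm(H1)--(H3)} and let $m_0,m_T\in\sP(\T^d)$. System \eqref{eq:P} has a weak solution, in the sense of Definition \ref{def:weak}, if and only if some solution of \eqref{eq:FP} joining $m_0$ to $m_T$ has finite action. The density $m$ and the flux $mD_\xi H(\cdot,\nabla u)$ are unique, and they minimize the action. If $H$ is strictly convex in $\xi$, then $\nabla u$ is unique a.e.\ in $\{m>0\}$.
\end{theorem}

To describe the reachable measures, fix a probability density $\eta$ on $\R^n$ such that
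\begin{equation}\label{eq:eta}
\operatorname{spt}\widehat\eta\subset\overline B_1,\qquad C^{-1}\omega\le\eta\le C\omega,\qquad\text{where }\omega(z):=(1+|z|)^{-n-3p}.
\end{equation}
For instance, $\eta=c\,\psi^2*\omega$ with $\psi$ real and $0\ne\widehat\psi\in C_c^\infty(B_{1/2})$. For $h>0$ let $\cS_h\subset\sP(\T^d)$ be the set of the laws of
\[
Y+h\,\sigma(Y)Z,
\]
where $Y$ is any random point of $\T^d$ and $Z$ is independent of $Y$ with density $\eta$. This set is compact and convex. Writing $\dist$ for the distance to a set in the Wasserstein metric $W_p$, we put
\[
\cN_p(\mu):=\sum_{j\ge0}h_j^{2-2p}\,\dist(\mu,\cS_{h_j})^p,\qquad h_j:=2^{-j}.
\]

\begin{theorem}[Exact controllability]\label{thm:main2}
Let $p>1$ and let $\sigma$ be Lipschitz. There is $C=C(d,n,p,T,\sigma,\eta)$ such that, for all $m_0,m_T\in\sP(\T^d)$,
\[
\frac1C\big(1+\cN_p(m_T)\big)\le\inf\int_0^T\!\!\int_{\T^d}(1+|v|^p)\dd m(t)\dd t\le C\big(1+\cN_p(m_T)\big),
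\]
the infimum being taken over the solutions of \eqref{eq:FP} joining $m_0$ to $m_T$. In particular, $m_T$ is reachable with finite cost if and only if $\cN_p(m_T)<\infty$.
\end{theorem}

This is a Wasserstein counterpart of the Jackson--Bernstein description of smoothness by rates of trigonometric approximation \cite{DL93}. The two theorems combine as follows.

\begin{corollary}\label{cor:main}
Assume {\rm(H1)--(H3)}. Suppose that $m_0,m_T\in L^q(\T^d)$, or else that $r>d(q-1)$. Then \eqref{eq:P} has a weak solution if and only if $\cN_p(m_T)<\infty$. Whatever $\sigma$ is, this condition holds
\begin{itemize}
\item[(a)] for every $m_T$, if $r>2$;
\item[(b)] for every $m_T$ of finite entropy, if $r=2$;
\item[(c)] for every $r>1$, if $m_T^{1/p}\in W^{1,p}(\T^d)$.
\end{itemize}
\end{corollary}

Thus for $r\ge2$ the problem is well posed for all $L^q$ densities and all degenerate diffusions. For $r\le2$ and singular targets the geometry of the noise is decisive; see Remark \ref{rem:manifold}. Our weak solutions are of the type used in \cite{CGPT15,GMST19}: the Hamilton--Jacobi equation holds as an inequality, completed by an energy identity. In the setting of Theorem \ref{thm:Por}, Porretta's notion is stronger, since it includes equality in the sense of distributions.

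\section{Well-posedness of the second order planning problem via duality}\label{sec:wp}

\subsection{Assumptions}\label{sec:ass}
We set $Q=(0,T)\times\T^d$ and identify functions and measures on $\T^d$ with periodic ones on $\R^d$. Integrals without a domain are over $\T^d$ or $Q$. We write $s'$ for the exponent conjugate to $s$, so that $p=r'$, and $\|\nu\|_q=+\infty$ if the measure $\nu$ has no density in $L^q$.

\begin{itemize}
\item[(H1)] (The Hamiltonian) $H$ is continuous on $\T^d\times\R^d$, convex and differentiable in $\xi$, and $D_\xi H$ is continuous. For some $r>1$,
\[
C^{-1}|\xi|^r-C\le H(x,\xi)\le C|\xi|^r+C.
\]
\item[(H2)] (The coupling) $f$ is continuous on $\T^d\times[0,\infty)$ and strictly increasing in $m$, with the normalization $f(x,0)=0$. For some $q>1$,
\[
C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C.
\]
\item[(H3)] (The diffusion) $A=\sigma\sigma^\top$, where $\sigma:\T^d\to\R^{d\times n}$ is Lipschitz.
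\end{itemize}

Let $F(x,m)=\int_0^mf(x,s)\dd s$ for $m\ge0$ and $F=+\infty$ for $m<0$. Its conjugate $F^*(x,a)$ vanishes for $a\le0$ and grows like $a^{q'}$. The Lagrangian $L(x,v):=H^*(x,-v)$ grows like $|v|^p$, and
\[
\cE(x,\xi,v):=H(x,\xi)+L(x,v)+\xi\cdot v\ge0,
\]
with equality exactly when $v=-D_\xi H(x,\xi)$. We often omit the variable $x$.

\subsection{Two optimization problems in duality}
A \emph{controlled curve} on a compact interval $I\subset[0,T]$ is a pair $(m,v)$, with $m:I\to\sP(\T^d)$ narrowly continuous and $v$ Borel, which solves \eqref{eq:FP} in the sense of distributions and has finite cost
\[
\cC_I(m,v):=\int_I\int(1+|v|^p)\dd m(t)\dd t .
\]
We drop the index when $I=[0,T]$. Controlled curves that agree at a common endpoint can be concatenated. Let $\cK_1$ be the set of controlled curves on $[0,T]$ with $m(0)=m_0$, $m(T)=m_T$ and $m\in L^q(Q)$. These are the curves of finite action. The problem dual to the minimization of $\cB$ on $\cK_1$ is the minimization over $C^2(\overline Q)$ of
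\[
\cA(u)=\iint F^*\big(-\partial_tu-A_{ij}\partial_{ij}u+H(\nabla u)\big)+\int u(T)\dd m_T-\int u(0)\dd m_0 .
\]
If $u\in C^2(\overline Q)$, $(m,v)\in\cK_1$ and $\beta:=-\partial_tu-A_{ij}\partial_{ij}u+H(\nabla u)$, then \eqref{eq:FP} gives
\begin{align}
\frac{\rm d}{{\rm d}t}\int u\dd m&=\int m\big[\cE(\nabla u,v)-L(v)-\beta\big],\label{eq:smooth}\\
\cA(u)+\cB(m,v)&=\iint\big[F^*(\beta)+F(m)-\beta m\big]+\iint m\,\cE(\nabla u,v)\ge0.\label{eq:gap}
\end{align}

\begin{lemma}\label{lem:dual}
If $\cK_1\neq\emptyset$, then $\cB$ attains its minimum on $\cK_1$ and $\inf\cA=-\min\cB$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemma 2.1]{GMST19} and \cite{CGPT15}. By \eqref{eq:gap}, $\inf\cA$ is finite. Write $\cA$ as a continuous linear functional plus $\Phi(\partial_tu+A_{ij}\partial_{ij}u,\nabla u)$, where $\Phi(a,b)=\iint F^*(-a+H(b))$ is convex and continuous on $C(\overline Q;\R^{1+d})$. By the Fenchel--Rockafellar theorem \cite[Chapter III]{ET76}, $-\inf\cA$ is the minimum of $\Phi^*(-m,-w)$ over the measures $(m,w)$ such that
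\[
\iint(\partial_t\varphi+A_{ij}\partial_{ij}\varphi)\dd m+\iint\nabla\varphi\cdot{\rm d}w=\int\varphi(T)\dd m_T-\int\varphi(0)\dd m_0\qquad\forall\varphi\in C^2(\overline Q).
\]
By \cite[Theorem 5]{Roc71}, $\Phi^*(-m,-w)$ equals $\cB(m,v)$ if $0\le m\in L^1(Q)$ and $w=mv$, and is $+\infty$ otherwise. When it is finite, the constraint says that $(m,v)$ has a representative in $\cK_1$.
\end{proof}

We relax the dual problem as follows. Let $\cK$ be the set of pairs $(u,\alpha)$, with $u\in L^r_{\rm loc}((0,T);W^{1,r}(\T^d))$ and $\alpha\in L^{q'}(Q)$, such that $-\partial_tu-A_{ij}\partial_{ij}u+H(\nabla u)\le\alpha$ in the sense that
\begin{equation}\label{eq:sub}
\iint\big[u\,\partial_t\varphi+\partial_iu\,\partial_j(A_{ij}\varphi)+H(\nabla u)\varphi\big]\le\iint\alpha\varphi\qquad\text{for all } 0\le\varphi\in C_c^\infty(Q).
\end{equation}
To use $m$ as a test function we mollify it in space with a kernel whose tails are polynomial. Let $\vartheta(x)=c(1+|x|^2)^{-(d+p+1)/2}$ be a probability density on $\R^d$ and $\vartheta_\e=\e^{-d}\vartheta(\cdot/\e)$. For $0<\e\le1$ set
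\[
m^\e=\vartheta_\e*m,\qquad w^\e=\vartheta_\e*(mv),\qquad m^0=m.
\]
For fixed $\e>0$, $m^\e$ is smooth in $x$ and lies between two positive constants.

\begin{lemma}\label{lem:moll}
For every controlled curve $(m,v)$ there are vector fields $R^\e,S^\e$ such that
\[
\partial_tm^\e-\partial_{ij}(A_{ij}m^\e)+\nabla\cdot(w^\e+R^\e)=0,\qquad\partial_\e m^\e+\nabla\cdot S^\e=0,
\]
\[
|R^\e|\le Cm^\e,\qquad\frac{|w^\e|^p}{(m^\e)^{p-1}}\le\vartheta_\e*(|v|^pm),\qquad\int\frac{|S^\e|^p}{(m^\e)^{p-1}}\le C .
\]
If $m\in L^1(Q)$, then $R^\e\to0$ in $L^1(Q)$ as $\e\to0$.
\end{lemma}

\begin{proof}
Take $S^\e=(x\vartheta_\e(x)/\e)*m$, and let $R^\e$ be the DiPerna--Lions commutator \cite{DPL89}
\begin{align*}
R_i^\e&=\partial_j(A_{ij}m^\e)-\partial_j\vartheta_\e*(A_{ij}m)\\
&=m^\e\partial_jA_{ij}+\int_{\R^d}\big(A_{ij}(x)-A_{ij}(y)\big)\partial_j\vartheta_\e(x-y)\,m(t,{\rm d}y).
\end{align*}
The bound on $R^\e$ follows from $|x||\nabla\vartheta|\le C\vartheta$. The two other bounds follow from H\"older's inequality and $\int|x|^p\vartheta<\infty$. The linear maps $m\mapsto R^\e$ are uniformly bounded on $L^1$ and tend to zero on smooth functions, which gives the last claim.
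\end{proof}

The next lemma replaces all the a priori bounds on $u$ used in \cite{CGPT15,GMST19}.

\begin{lemma}\label{lem:pair}
Let $(u,\alpha)\in\cK$ and $(m,v)\in\cK_1$. Then $um$ and $m|\nabla u|^r$ belong to $L^1_{\rm loc}(Q)$, and
\begin{equation}\label{eq:pair}
\frac{\rm d}{{\rm d}t}\int um\ge\int m\big[\cE(\nabla u,v)-L(v)-\alpha\big]\qquad\text{in }\mathcal D'(0,T).
\end{equation}
For each interval $J\Subset(0,T)$, the quantity $\Theta_J(u):=\sup_{0<\e\le1}\int_J\int|\nabla u|^rm^\e$ is finite, and
\begin{equation}\label{eq:rate}
\Big|\int_J\psi(t)\int u\,(m-m^\e)\Big|\le C\e\,\|\psi\|_\infty\,\Theta_J(u)^{1/r}\qquad\forall\psi\in L^\infty(J).
\end{equation}
If $u\in C^2(\overline Q)$, then $\Theta_J(u)$ is bounded in terms of $J$, $(m,v)$, $\|\alpha\|_{q'}$ and $\sup_t|\int u(t)\dd m(t)|$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(0,T)$. Since $\partial_tm^\e\in L^p(0,T;L^\infty)$, we may take $\varphi=\zeta m^\e$ in \eqref{eq:sub}. By Lemma \ref{lem:moll} the second order terms cancel, leaving
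\begin{equation}\label{eq:test}
\iint\zeta'um^\e+\iint\zeta\big[m^\e H(\nabla u)+(w^\e+R^\e)\cdot\nabla u\big]\le\iint\zeta\alpha m^\e .
\end{equation}

\emph{Step 1. A bound at all scales.} Choose $\zeta\le1$ equal to $1$ on $J$ and such that $|\zeta'|^r\le C\zeta$; a high power of a cutoff function will do. Set $\Theta^\e=\iint\zeta|\nabla u|^rm^\e$. By \eqref{eq:test}, Young's inequality and Lemma \ref{lem:moll},
\begin{equation}\label{eq:theta}
\Theta^\e\le C\Big(1+\Big|\iint\zeta'um^\e\Big|\Big),
\end{equation}
where $C$ depends on $\cC(m,v)$, $\|m\|_q$ and $\|\alpha\|_{q'}$, but not on $\e$. The equation for $\partial_\e m^\e$ gives, for $\varphi\in W^{1,r}(\T^d)$, $0<\e<\e'\le1$ and every $t$,
\begin{equation}\label{eq:scale}
\Big|\int\varphi\,(m^\e-m^{\e'})\Big|\le C\int_\e^{\e'}\Big(\int|\nabla\varphi|^rm^s\Big)^{1/r}\dd s .
\end{equation}
For $\varphi\in C^1$ this also holds with $\e=0$. Fix $\e_0>0$ and let $\Theta=\sup_{\e_0\le s\le1}\Theta^s$, which is finite. Using \eqref{eq:scale} with $\varphi=u(t)$ and $\e'=1$, together with $|\zeta'|^r\le C\zeta$, we deduce from \eqref{eq:theta} that
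\[
\Theta\le C\Big(1+\Big|\iint\zeta'um^1\Big|+\Theta^{1/r}\Big).
\]
Since $r>1$, this bounds $\Theta$ independently of $\e_0$. If $u\in C^2(\overline Q)$, the same argument works with $\e_0=0$ and with $m$ in place of $m^1$. This proves both claims on $\Theta_J(u)$, and Fatou's lemma gives $m|\nabla u|^r\in L^1_{\rm loc}$.

\emph{Step 2. Removing the mollification.} Apply \eqref{eq:scale} to $\varphi=\min\{u^\pm(t),k\}$ and integrate against $\psi\ge0$. Let first the smaller scale tend to $0$, using $m^\e\to m$ in $L^1$, and then let $k\to\infty$. By monotone convergence we obtain $um\in L^1_{\rm loc}$ and \eqref{eq:rate}. Hence the first and last terms of \eqref{eq:test} converge, for any $\zeta\ge0$. Along a sequence $\e\to0$, the bracket in \eqref{eq:test} converges a.e.\ to $m[H(\nabla u)+v\cdot\nabla u]$. It is bounded below by $-C\vartheta_\e*((1+|v|^p)m)$, which converges in $L^1$. Fatou's lemma yields \eqref{eq:pair}.
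\end{proof}

\subsection{Weak solutions and minimizers}
The following definition is a version, local in time, of those of \cite{CGPT15,GMST19}.

\begin{definition}\label{def:weak}
A pair $(u,m)$ is a weak solution of \eqref{eq:P} if, with $v:=-D_\xi H(\cdot,\nabla u)$,
\begin{itemize}
\item[(i)] $u\in L^r_{\rm loc}((0,T);W^{1,r}(\T^d))$, $0\le m\in L^q(Q)$ and $m|v|^p\in L^1(Q)$;
\item[(ii)] $-\partial_tu-A_{ij}\partial_{ij}u+H(\nabla u)\le f(m)$ in the sense of \eqref{eq:sub};
\item[(iii)] $(m,v)$ is a controlled curve joining $m_0$ to $m_T$;
\item[(iv)] $\displaystyle\frac{\rm d}{{\rm d}t}\int um=-\int m\big[L(v)+f(m)\big]$ in $\mathcal D'(0,T)$.
\end{itemize}
\end{definition}

Conditions (i)--(iii) say that $(u,f(m))\in\cK$ and $(m,v)\in\cK_1$, so (iv) is meaningful by Lemma \ref{lem:pair}. Any classical solution in the open cylinder $Q$ that has finite action and attains the data narrowly is a weak solution, however $u$ behaves near $t=0$ and $t=T$.

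\begin{remark}
The difference between the two sides of (ii) is a nonnegative measure. Let $g$ be the density of its absolutely continuous part. Applying \eqref{eq:pair} with $\alpha=f(m)-\min\{g,1\}$ and comparing with (iv), we find $gm=0$. In this sense the Hamilton--Jacobi equation holds a.e.\ in $\{m>0\}$.
\end{remark}

Since $u$ has no traces, Lemma \ref{lem:pair} only compares curves that coincide near both ends of the time interval. The next proposition, proved in Section \ref{sec:nec}, shows that this is enough.

\begin{proposition}\label{prop:nogap}
Let $(m,v),(\tilde m,\tilde v)\in\cK_1$. There are intervals $J_j\Subset(0,T)$ increasing to $(0,T)$ and curves $(\hat m_j,\hat v_j)\in\cK_1$, equal to $(m,v)$ near $t=0$ and $t=T$ and equal to $(\tilde m,\tilde v)$ on $J_j$, such that
\[
\int_{(0,T)\setminus J_j}\int\big[(1+|\hat v_j|^p)\hat m_j+\hat m_j^q\big]\longrightarrow0 .
\]
\end{proposition}

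\begin{theorem}\label{thm:verif}
Let $(u,m)$ be a weak solution and $v=-D_\xi H(\cdot,\nabla u)$. Then $(m,v)$ minimizes $\cB$. More precisely, for every $(\tilde m,\tilde v)\in\cK_1$,
\begin{equation}\label{eq:verif}
\cB(\tilde m,\tilde v)-\cB(m,v)\ge\iint\big[F(\tilde m)-F(m)-f(m)(\tilde m-m)\big]+\iint\tilde m\,\cE(\nabla u,\tilde v).
\end{equation}
\end{theorem}

\begin{proof}
Take $(\hat m_j,\hat v_j)$ from Proposition \ref{prop:nogap}. Let $0\le\zeta\in C_c^\infty(0,T)$ equal $1$ on an interval that contains $J_j$ and outside which $(\hat m_j,\hat v_j)=(m,v)$. Test with $\zeta$ both (iv) and inequality \eqref{eq:pair}, written for $(u,f(m))$ and $(\hat m_j,\hat v_j)$. On subtraction the terms containing $\zeta'$ cancel, and
\[
\iint\hat m_j\big[L(\hat v_j)+f(m)\big]-\iint m\big[L(v)+f(m)\big]\ge\int_{J_j}\int\tilde m\,\cE(\nabla u,\tilde v).
\]
Since $f(m)\in L^{q'}$, the first integral tends to $\iint\tilde m[L(\tilde v)+f(m)]$. Passing to the limit and adding $\iint[F(\tilde m)-F(m)]$ to both sides gives \eqref{eq:verif}.
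\end{proof}

\subsection{Existence of weak solutions}

\begin{proposition}\label{prop:exist}
If $\cK_1\ne\emptyset$, then \eqref{eq:P} has a weak solution.
\end{proposition}

\begin{proof}
Let $(m,v)$ minimize $\cB$, and let $u_k\in C^2(\overline Q)$ be a minimizing sequence for $\cA$. Set
\[
\beta_k=-\partial_tu_k-A_{ij}\partial_{ij}u_k+H(\nabla u_k),\qquad\alpha_k=\beta_k^+,\qquad U_k(t)=\int u_k(t)\dd m(t).
\]
Adding a constant to $u_k$, we may assume that $U_k(0)=0$. Since $F^*(\beta_k)=F^*(\alpha_k)$, Lemma \ref{lem:dual} and \eqref{eq:gap} show that the two nonnegative quantities
\begin{equation}\label{eq:two}
\iint\big[F^*(\alpha_k)+F(m)-\alpha_km\big]\qquad\text{and}\qquad\iint m\big[\cE(\nabla u_k,v)+\alpha_k-\beta_k\big]
\end{equation}
tend to zero. The first one bounds $\alpha_k$ in $L^{q'}$, so $\alpha_k\rightharpoonup\alpha\ge0$ along a subsequence. By lower semicontinuity $F^*(\alpha)+F(m)=\alpha m$ a.e. As $\alpha\ge0=f(0)$, this means $\alpha=f(m)$. By \eqref{eq:smooth} and the second limit in \eqref{eq:two}, the functions $U_k$ are uniformly bounded and converge pointwise to
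\[
U(t):=-\int_0^t\!\int m\big[L(v)+f(m)\big].
\]

By Lemma \ref{lem:pair}, $\Theta_J(u_k)$ is bounded for each $J\Subset(0,T)$. Since $m^1\ge c>0$, the gradients $\nabla u_k$ are bounded in $L^r(J\times\T^d)$. By \eqref{eq:scale} with $\e=0$ and $\e'=1$, the functions $t\mapsto\int u_km^1$ are bounded in $L^r(J)$. Poincar\'e's inequality then bounds $u_k$ in $L^r(J;W^{1,r})$. Passing to a subsequence, $u_k\rightharpoonup u$ in this space for every $J$. The convexity of $H$ allows us to pass to the limit in \eqref{eq:sub}, so $(u,f(m))\in\cK$.

For $\psi\in C_c(0,T)$ and fixed $\e>0$ we have $\iint\psi u_km^\e\to\iint\psi um^\e$. Estimate \eqref{eq:rate} holds for $u$, and for $u_k$ uniformly in $k$. Hence $\iint\psi u_km\to\iint\psi um$, that is, $\int um=U$ a.e.\ in $(0,T)$. This is identity (iv) for the drift $v$. Comparing it with \eqref{eq:pair} gives $m\,\cE(\nabla u,v)=0$, so $v=-D_\xi H(\cdot,\nabla u)$ a.e.\ in $\{m>0\}$. Therefore $(u,m)$ is a weak solution.
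\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:main1}]
A weak solution provides an element of $\cK_1$ by definition, and the converse is Proposition \ref{prop:exist}. Let $(u,m)$ and $(\tilde u,\tilde m)$ be weak solutions, with drifts $v$ and $\tilde v$. By Theorem \ref{thm:verif} both minimize $\cB$, so both integrals on the right of \eqref{eq:verif} vanish. The strict convexity of $F$ gives $\tilde m=m$. Then $\cE(\nabla u,\tilde v)=0$, that is $\tilde v=v$, a.e.\ in $\{m>0\}$. Finally, $D_\xi H(x,\cdot)$ is injective if $H(x,\cdot)$ is strictly convex.
\end{proof}

\section{Exact controllability of degenerate Fokker--Planck equations}\label{sec:ctrl}

In this section only (H3) is used, and $p,q>1$ are arbitrary. We write $W=W_p$. For nonnegative measures of equal mass, $W^p(\mu,\nu)$ is the minimal cost, without normalization, of transporting $\mu$ to $\nu$. It is subadditive and positively $1$-homogeneous in the pair $(\mu,\nu)$.

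For $k\in L^1(\R^n)$ we set $k_h=h^{-n}k(\cdot/h)$, and we let $k$ act on measures on $\T^d$ by
\[
\int\varphi\dd(k\star\nu):=\int_{\T^d}\int_{\R^n}\varphi\big(y+\sigma(y)z\big)\,k(z)\dd z\dd\nu(y).
\]
Thus $\cS_h=\{\eta_h\star\nu:\nu\in\sP(\T^d)\}$. We denote by $G$ the Gaussian density with $\widehat G(\xi)=e^{-|\xi|^2}$.

\subsection{Controlled curves}
We use the superposition principle \cite{Fig08}, \cite[Theorem 2.5]{Tre16}: a narrowly continuous probability solution of \eqref{eq:FP} with $A$ and $v$ in $L^1(m)$ is the family of time marginals of a weak solution $(X,B)$ of \eqref{eq:SDE} with drift $v(t,X_t)$. The statement transfers to $\T^d$ by embedding the torus in a Euclidean space. We lift the paths of $X$ to $\R^d$. Given a controlled curve, we write
\[
a(t):=\Big(\int(1+|v|^p)\dd m(t)\Big)^{1/p}\ge1 .
\]

\begin{lemma}\label{lem:free}
{\rm(i)} From every $\nu\in\sP(\T^d)$, at every time $s<T$, there starts a controlled curve on $[s,T]$ with $|v|\le C$ and $\|m(t)\|_q\le\|\nu\|_q$. We call it a free curve.

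{\rm(ii)} Every controlled curve satisfies, for $s<t$,
\begin{equation}\label{eq:step}
W\big(m(t),G_{\sqrt{t-s}}\star m(s)\big)\le C\int_s^ta .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $A^k\to A$ uniformly, with $A^k$ smooth, positive definite and equi-Lipschitz. The solution of $\partial_tm=\nabla\cdot(A^k\nabla m)$ starting from $\nu$ has nonincreasing $L^q$ norm. It solves \eqref{eq:FP} for $A^k$ with the bounded drift $\dive A^k:=(\partial_jA^k_{ij})_i$. These curves are narrowly equicontinuous, and any limit point has the required properties.

(ii) The second measure is the law of $X_s+\sqrt2\sigma(X_s)(B_t-B_s)$. Let $\Delta=\sup_{[s,t]}|X-X_s|$, so that $\|\Delta\|_{L^p}\le\int_s^ta+C\sqrt{t-s}$. By the Burkholder--Davis--Gundy inequality,
\[
\big\|X_t-X_s-\sqrt2\sigma(X_s)(B_t-B_s)\big\|_{L^p}\le\int_s^ta+C\sqrt{t-s}\,\|\Delta\|_{L^p}\le C\int_s^ta.\qedhere
\]
\end{proof}

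The next lemma lets us pass from one curve to another while controlling both parts of the action.

\begin{lemma}[Switching]\label{lem:switch}
Let $(m,v)$ and $(\tilde m,\tilde v)$ be controlled curves on $I=[s,s+\tau]$. There is a controlled curve $(\rho,b)$ on $I$ with $\rho(s)=m(s)$ and $\rho(s+\tau)=\tilde m(s+\tau)$, such that
\begin{gather*}
\cC_I(\rho,b)\le C\Big(\tau^{1-p}W^p\big(m(s),\tilde m(s)\big)+\cC_I(m,v)+\cC_I(\tilde m,\tilde v)\Big),\\
\|\rho(t)\|_q\le C\big(\|m(t)\|_q+\|\tilde m(t)\|_q\big)\qquad\forall t\in I.
\end{gather*}
\end{lemma}

\begin{proof}
We realize the two curves by processes $X,\tilde X$ driven by the same Brownian motion. To do so, take $(X_s,\tilde X_s)$ optimally coupled and $B$ independent of this pair. Given these, draw $X$ and $\tilde X$ independently, according to their conditional laws given the initial point and the Brownian path. As in the Yamada--Watanabe construction \cite[Section IV.1]{IW89}, $B$ remains a Brownian motion for the joint filtration. Let $D=\tilde X-X$, with lifts chosen so that $\E|D_s|^p=W^p(m(s),\tilde m(s))$. Since $\sigma$ is Lipschitz, the Burkholder--Davis--Gundy and Gronwall inequalities give
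\begin{equation}\label{eq:D}
\E\sup_I|D|^p\le C\Big(\E|D_s|^p+\tau^{p-1}\big(\cC_I(m,v)+\cC_I(\tilde m,\tilde v)\big)\Big).
\end{equation}
Let $Z$ be a standard Gaussian vector in $\R^d$, independent of everything else, and set
\[
\lambda=\frac{t-s}{\tau},\qquad\e_t=\lambda(1-\lambda)\sqrt{|D_t|^2+\tau^2},\qquad Y_t=X_t+\lambda D_t+\e_tZ .
\]
Let $\rho(t)$ be the law of $Y_t$ on $\T^d$. It has the required endpoints.

By It\^o's formula, ${\rm d}Y=\beta\dd t+\sqrt2\,\Sigma\dd B$, where
\begin{gather*}
|\beta|\le C(1+|Z|)\big(1+|v(t,X)|+|\tilde v(t,\tilde X)|+|D|/\tau\big),\\
\Sigma=(1-\lambda)\sigma(X)+\lambda\sigma(\tilde X)+\lambda(1-\lambda)Z\otimes\gamma .
\end{gather*}
Here $\gamma$ does not depend on $Z$, and $|\gamma|\le C\min\{1,|D|\}$. We have
\[
|(1-\lambda)\sigma(X)+\lambda\sigma(\tilde X)-\sigma(X+\lambda D)|\le C\lambda(1-\lambda)|D|\le C\e .
\]
Therefore the matrix $M=\Sigma\Sigma^\top-A(Y)$ satisfies $|M|+|\nabla_ZM|\le C\e(1+|Z|)^2$. Since $\nabla_ZY=\e\,{\rm Id}$, a Gaussian integration by parts in $Z$ gives, for smooth $\varphi$ and $0<\lambda<1$,
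\[
\E\big[M_{ij}\partial_{ij}\varphi(Y)\big]=\E\big[\beta'\cdot\nabla\varphi(Y)\big],\qquad\beta_i':=\e^{-1}\big(M_{ij}Z_j-\partial_{Z_j}M_{ij}\big),
\]
and $|\beta'|\le C(1+|Z|)^3$. Thus $\rho$ solves \eqref{eq:FP} with the drift $b(t,y)=\E[\beta+\beta'\,|\,Y_t=y]$. The bound on its cost follows from Jensen's inequality and \eqref{eq:D}.

If $\lambda\le1/2$, then $|\lambda D|\le2\e$. For $\varphi\ge0$, the average of $\varphi(Y_t)$ with respect to $Z$ is then at most $C\mathcal M\varphi(X_t)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $q'>1$,
\[
\int\varphi\dd\rho(t)\le C\int\mathcal M\varphi\dd m(t)\le C\|\varphi\|_{q'}\|m(t)\|_q .
\]
If $\lambda\ge1/2$, the same holds with $\tilde X$ and $\tilde m$.
\end{proof}

\subsection{Signed kernels and the Wasserstein distance}
For $k\ge0$ put $[k]=\big(\int(1+|z|)^pk\big)^{1/p}$. If $k,l\ge0$, $0<h\le1$ and $\nu,\tilde\nu\in\sP(\T^d)$, then
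\begin{equation}\label{eq:star}
W(k_h\star\nu,k_h\star\tilde\nu)\le C[k]\,W(\nu,\tilde\nu),\qquad W\big(k_h\star(l_h\star\nu),(k*l)_h\star\nu\big)\le C[k][l]\,h^2 .
\end{equation}
Indeed, the map $\Psi_z(y)=y+\sigma(y)z$ has Lipschitz constant at most $1+C|z|$, and $|\Psi_z\circ\Psi_{z'}-\Psi_{z+z'}|\le C|z||z'|$. Errors of order $h^2$ are harmless, because $\sum_jh_j^{2-2p}(h_j^2)^p<\infty$. This is why the geometry of $\sigma$ will play no further role.

Adding the same measure to $\mu$ and $\nu$ can decrease their distance by an arbitrarily large factor. The next lemma shows that this cannot happen if the added measure is dominated. The use of linear interpolation in its proof is in the spirit of \cite{Pey18}.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\mu,\nu,\pi$ be nonnegative measures, with $\mu$ and $\nu$ of equal mass and $\pi\le K(\mu+\nu)$. Then $W(\mu,\nu)\le C(K,p)\,W(\mu+\pi,\nu+\pi)$.
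\end{lemma}

\begin{proof}
Let $\mu_s=(1-s)\mu+s\nu$. If $0<\delta\le s(1-s)/(K+1)$, the measure $\mu_s-\delta(\mu+\pi)$ is nonnegative, and it equals $\mu_{s+\delta}-\delta(\nu+\pi)$. Hence
\[
W(\mu_s,\mu_{s+\delta})\le\delta^{1/p}\,W(\mu+\pi,\nu+\pi).
\]
Take $s_j=(1+\Lambda^{-j})^{-1}$ for $j\in\mathbb Z$, with $\Lambda=1+1/(K+1)$. Then $s_{j+1}-s_j\le s_j(1-s_j)/(K+1)$ and $\sum_j(s_{j+1}-s_j)^{1/p}<\infty$. The triangle inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:signed}
Let $k,\tilde k\le K\omega$ be probability densities on $\R^n$. Let $g$ be a real function with $|g|\le K\omega$, $g*k\ge\omega/K$ and $g*\tilde k\ge0$. Then, for $0<h\le1$ and $\nu,\tilde\nu\in\sP(\T^d)$,
\[
W\big((g*k)_h\star\nu,(g*\tilde k)_h\star\tilde\nu\big)\le C_K\big(W(k_h\star\nu,\tilde k_h\star\tilde\nu)+h^2\big).
\]
\end{lemma}

\begin{proof}
Call $\mu,\tilde\mu$ the two measures on the left. Write $\approx$ between measures whose distance is bounded by the right-hand side. By \eqref{eq:star}, $(g^\pm*k)_h\star\nu\approx(g^\pm*\tilde k)_h\star\tilde\nu$. With $\pi=(g^-*k)_h\star\nu$ we obtain
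\[
\mu+\pi=(g^+*k)_h\star\nu\approx(g^+*\tilde k)_h\star\tilde\nu=\tilde\mu+(g^-*\tilde k)_h\star\tilde\nu\approx\tilde\mu+\pi .
\]
Since $\omega*\omega\le C\omega$, we have $\pi\le C_K\mu$, and Lemma \ref{lem:cancel} applies.
\end{proof}

Fix a real, even Schwartz function $\chi$ such that $\widehat\chi=1$ on $B_1$ and $\operatorname{spt}\widehat\chi\subset B_2$. For $0<\delta\le1$ and $\gamma\in\{\eta,G\}$,
\begin{equation}\label{eq:kern}
\omega_\delta*\omega\le C\omega,\qquad\omega_\delta*G\le C(G+\delta^{3p}\omega),\qquad|\chi-\gamma_\delta*\chi|\le C\delta\,\omega .
\end{equation}
To check these bounds at a point $z$, split the convolution integral at $|y|=(1+|z|)/2$. In the outer region $\omega_\delta(y)\le\delta^{3p}|y|^{-n-3p}\le C\delta^{3p}\omega(z)$. In the inner region $\omega(z-y)\le C\omega(z)$ and $|\chi(z-y)-\chi(z)|\le C|y|\omega(z)$. For the second bound, split the inner region again at $|y|=1/(2+2|z|)$. Below this radius $G(z-y)\le CG(z)$, and above it the decay of $G$ absorbs the factor $|y|^{-n-3p}$.

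\begin{lemma}[Deconvolution]\label{lem:deconv}
For every $K$ there is $\kappa_0\in(0,1)$ with the following property. Let $0\le k\in L^1(\R^n)$ satisfy $\operatorname{spt}\widehat k\subset\overline B_{1/\delta}$ and $\omega_\delta*k\le Kk$, for some $\delta>0$. If $0<\kappa\le\kappa_0$ and $\gamma\in\{\eta,G\}$, then $k=\gamma_{\kappa\delta}*k'$ for some $k'$ with $k/2\le k'\le2k$.
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$. On functions with spectrum in $\overline B_1$, the operator $S\varphi=\varphi-\gamma_\kappa*\varphi$ is the convolution with $\chi-\gamma_\kappa*\chi$. By \eqref{eq:kern}, $|S^jk|\le(CK\kappa)^jk$. If $CK\kappa\le1/3$, we can take $k'=\sum_{j\ge0}S^jk$.
\end{proof}

The next lemma is the core of the argument. It expresses the smoothing effect of a degenerate noise in terms of the sets $\cS_h$.

\begin{lemma}\label{lem:smooth}
There is an integer $\ell\ge1$ such that, for $0<h\le1$ and $\nu\in\sP(\T^d)$,
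\[
\dist\big(G_h\star\nu,\cS_{2^{-\ell}h}\big)\le\tfrac12\,4^{-\ell}\dist(\nu,\cS_h)+Ch^2 .
\]
\end{lemma}

\begin{proof}
Fix $c_0>0$ with $2c_0\,\eta*\eta\le G*\eta$. For small $\delta>0$ let $\e=\delta^{3p}$ and
\[
k=(1-\e)\,\chi_{2\delta}*G+c_0\e\,\eta,\qquad g=G-k,\qquad l=g*\eta .
\]
All constants below are independent of $\delta$. As $\delta\to0$, $\chi_{2\delta}*G-G$ tends to zero in the Schwartz class faster than any power of $\delta$. Moreover $\chi_{2\delta}*\eta=\eta$. Hence, writing $\asymp$ for two-sided bounds,
\begin{equation}\label{eq:kl}
k\asymp G+\e\omega,\qquad|g|\le C\e\omega,\qquad l=\e(G-c_0\eta)*\eta\asymp\e\omega,\qquad\int k+\int l=1 .
\end{equation}
Choose $\nu_0\in\sP(\T^d)$ with $W(\nu,\eta_h\star\nu_0)=E:=\dist(\nu,\cS_h)$, and define the probability measure
\[
\mu=k_h\star\nu+l_h\star\nu_0 .
\]

\emph{Step 1. The measure $\mu$ is close to $\cS_{\kappa\delta h}$.} Both $k$ and $l$ have spectrum in $\overline B_{1/\delta}$. By \eqref{eq:kern} and \eqref{eq:kl}, $\omega_\delta*k\le Ck$ and $\omega_\delta*l\le Cl$. Lemma \ref{lem:deconv} gives $\kappa>0$, independent of $\delta$, such that $k=\eta_{\kappa\delta}*k'$ and $l=\eta_{\kappa\delta}*l'$ with $0\le k',l'\le C\omega$. By \eqref{eq:star}, $\mu$ lies within $Ch^2$ of
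\[
\eta_{\kappa\delta h}\star\big(k_h'\star\nu+l_h'\star\nu_0\big)\in\cS_{\kappa\delta h}.
\]

\emph{Step 2. The measure $\mu$ is close to $G_h\star\nu$.} Write $\approx$ between measures at distance at most $C\delta^3(E+h^2)$. Since $[g^\pm]\le C\e^{1/p}=C\delta^3$, \eqref{eq:star} gives $g_h^\pm\star\nu\approx(g^\pm*\eta)_h\star\nu_0$. Let $\pi=(g^-*\eta)_h\star\nu_0$. Using $G+g^-=k+g^+$ and $g^+*\eta=l+g^-*\eta$, we find
\[
G_h\star\nu+\pi\approx(G+g^-)_h\star\nu=k_h\star\nu+g_h^+\star\nu\approx k_h\star\nu+(g^+*\eta)_h\star\nu_0=\mu+\pi .
\]
By \eqref{eq:kl}, $g^-*\eta\le Cl$, so $\pi\le C\mu$. Lemma \ref{lem:cancel} yields $G_h\star\nu\approx\mu$.

The two steps give $\dist(G_h\star\nu,\cS_{\kappa\delta h})\le C\delta^3E+Ch^2$. It remains to take $\delta=2^{-\ell}/\kappa$, with $\ell$ so large that $C\delta^3\le\frac12(\kappa\delta)^2$.
\end{proof}

\subsection{The necessary condition and backward stability}\label{sec:nec}

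\begin{proposition}\label{prop:nec}
Let $(m,v)$ and $(\tilde m,\tilde v)$ be controlled curves on $[0,T]$ with $m(T)=\tilde m(T)=m_T$. Then $\cN_p(m_T)\le C\,\cC(m,v)$, and
\begin{equation}\label{eq:back}
\sum_{h_j^2\le T}h_j^{2-2p}\,W^p\big(m(T-h_j^2),\tilde m(T-h_j^2)\big)\le C\big(\cC(m,v)+\cC(\tilde m,\tilde v)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $W$ is bounded and $\cC\ge T$, we may discard a fixed number of terms from each sum. For the indices $j$ with $4h_j^2\le T$, set
\[
\e_j=h_j^{-2}\sup_{T-2h_j^2\le t\le T}\dist\big(m(t),\cS_{h_j}\big),\qquad a_j=h_j^{-2}\int_{T-2h_j^2}^Ta\ \ge2 .
\]
For $\tau\in[2h_j^2,4h_j^2]$ we have $a_j\le4\tau^{-1}\int_{T-\tau}^Ta$. Hardy's inequality therefore gives $\sum_jh_j^2a_j^p\le C\,\cC(m,v)$.

If $T-2h_{j+\ell}^2\le t\le T$, then $t-h_j^2\ge T-2h_j^2$. Applying \eqref{eq:step} between $t-h_j^2$ and $t$, and then Lemma \ref{lem:smooth} to $\nu=m(t-h_j^2)$, we obtain
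\[
\e_{j+\ell}\le\tfrac12\e_j+Ca_j .
\]
Take the $p$-norms of both sides with weights $h_j^2$, over finite ranges of $j$, and absorb the term $\frac12\e_j$. This gives
\begin{equation}\label{eq:sum}
\sum_jh_j^2\big(\e_j^p+a_j^p\big)\le C\,\cC(m,v),
\end{equation}
which contains the bound on $\cN_p(m_T)$.

Define $\tilde\e_j,\tilde a_j$ in the same way for $\tilde m$, and let $h=h_j$. Choose $\nu$ and $\tilde\nu$ with
\[
W\big(m(T-h^2),\eta_h\star\nu\big)\le h^2\e_j,\qquad W\big(\tilde m(T-h^2),\eta_h\star\tilde\nu\big)\le h^2\tilde\e_j .
\]
Let $k=G*\eta$ and $b_j=\e_j+\tilde\e_j+a_j+\tilde a_j$. By \eqref{eq:step} and \eqref{eq:star}, both $k_h\star\nu$ and $k_h\star\tilde\nu$ lie within $Ch^2b_j$ of $m_T$. The Schwartz function $g$ with $\widehat g=e^{|\xi|^2}\widehat\chi$ satisfies $g*k=\eta$. Lemma \ref{lem:signed}, with $\tilde k=k$, gives $W(\eta_h\star\nu,\eta_h\star\tilde\nu)\le Ch^2b_j$. Hence
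\[
W\big(m(T-h^2),\tilde m(T-h^2)\big)\le Ch^2b_j,
\]
and \eqref{eq:back} follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nogap}]
Let $\tau=h_j^2$ with $j$ large, and $J_j=[2\tau,T-\tau]$. The curve $\hat m_j$ follows $m$ on $[0,\tau]$, switches to $\tilde m$ on $[\tau,2\tau]$ by Lemma \ref{lem:switch}, follows $\tilde m$ on $J_j$, switches back on $[T-\tau,T-\tau/2]$, and then follows $m$. By the estimates of that lemma, it is enough to check that
\[
\tau^{1-p}W^p\big(m(\tau),\tilde m(\tau)\big)\to0\qquad\text{and}\qquad\tau^{1-p}W^p\big(m(T-\tau),\tilde m(T-\tau)\big)\to0 .
\]
The second quantity is the general term of the convergent series \eqref{eq:back}. For the first, compare both measures with $G_{\sqrt\tau}\star m_0$. By \eqref{eq:step} and H\"older's inequality, it is at most $C\big(\cC_{[0,\tau]}(m,v)+\cC_{[0,\tau]}(\tilde m,\tilde v)\big)$, which tends to zero.
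\end{proof}

\subsection{The sufficient condition}

\begin{proposition}\label{prop:suff}
If $\cN_p(m_T)<\infty$, then every $m_0\in\sP(\T^d)$ is joined to $m_T$ by a controlled curve with
\[
\cC(m,v)\le C\big(1+\cN_p(m_T)\big),\qquad\sup_t\|m(t)\|_q\le C\big(\|m_0\|_q+\|m_T\|_q\big).
\]
\end{proposition}

\begin{proof}
The idea is to run the diffusion backwards from the approximants of $m_T$, each for a time adapted to its scale, and to switch from each resulting curve to the next. Choose $\mu_j=\eta_{h_j}\star\nu_j$ with $W(m_T,\mu_j)=e_j:=\dist(m_T,\cS_{h_j})$.

\emph{Step 1. Backward diffusion.} Define $\eta^s$ by $\widehat{\eta^s}=e^{s|\xi|^2}\widehat\eta$, so that $\eta=G_{\sqrt s}*\eta^s$. By Lemma \ref{lem:deconv} there is $s_0\in(0,1)$ such that $\eta/2\le\eta^s\le2\eta$ for $0\le s\le s_0$. Set
\[
\tau_j=s_0h_j^2,\qquad\pi_j=(\eta^{s_0})_{h_j}\star\nu_j\in\sP(\T^d).
\]
By \eqref{eq:star}, the measure $G_{\sqrt{\tau_j-\tau_{j+1}}}\star\pi_j$ lies within $Ch_j^2$ of $(\eta^{s_0/4})_{h_j}\star\nu_j$. We apply Lemma \ref{lem:signed} at scale $h_j$ with
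\[
k=\eta,\qquad\tilde k=\eta_{1/2},\qquad\widehat g(\xi)=e^{s_0|\xi|^2/4}\,\widehat\chi(\xi/2).
\]
Here $g*k=\eta^{s_0/4}$ and $g*\tilde k=(\eta^{s_0})_{1/2}$. Since $W(\mu_j,\mu_{j+1})\le e_j+e_{j+1}$, we obtain
\begin{equation}\label{eq:chain}
W\big(G_{\sqrt{\tau_j-\tau_{j+1}}}\star\pi_j,\pi_{j+1}\big)\le Cd_j,\qquad d_j:=e_j+e_{j+1}+h_j^2 .
\end{equation}

\emph{Step 2. Domination by the target.} We have $\pi_j\le2\mu_j$. Weight an optimal plan from $\mu_j$ to $m_T$ by the density of $\pi_j$ with respect to $\mu_j$. Its second marginal is a probability measure $\pi_j'\le2m_T$ with $W(\pi_j,\pi_j')\le2e_j$. By \eqref{eq:star}, inequality \eqref{eq:chain} also holds for the measures $\pi_j'$. Moreover $\pi_j'\to m_T$, since $\pi_j$ and $\mu_j$ both lie within $Ch_j$ of $\nu_j$ and $e_j\to0$.

\emph{Step 3. Construction of the curve.} Let $j_0$ be the first index with $\tau_{j_0}<T$. For $j\ge j_0$, let $I_j=[T-\tau_j,T-\tau_{j+1}]$ and let $\rho_j$ be a free curve starting from $\pi_j'$ at time $T-\tau_j$. By \eqref{eq:step} and Step 2,
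\[
W\big(\rho_j(T-\tau_{j+1}),\rho_{j+1}(T-\tau_{j+1})\big)\le Cd_j .
\]
Follow a free curve from $m_0$ until time $T-\tau_{j_0}$, and switch from it to $\rho_{j_0}$ on $I_{j_0}$. For each $j\ge j_0$, switch from $\rho_j$ to $\rho_{j+1}$ on $I_{j+1}$. These pieces match at their endpoints. By Lemma \ref{lem:switch} the total cost is at most
\[
C+C\sum_j\big(\tau_j^{1-p}d_j^p+\tau_j\big)\le C\big(1+\cN_p(m_T)\big).
\]
The $L^q$ bound follows from the same lemma and $\|\rho_j(t)\|_q\le2\|m_T\|_q$. Finally, \eqref{eq:step} and $\pi_j'\to m_T$ show that $m(t)\to m_T$ as $t\to T$.
\end{proof}

Theorem \ref{thm:main2} follows from Propositions \ref{prop:nec} and \ref{prop:suff}.

\subsection{Application to the planning problem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A weak solution provides a controlled curve, so $\cN_p(m_T)<\infty$ by Theorem \ref{thm:main2}. Conversely, let $\cN_p(m_T)<\infty$ and let $(m,v)$ be the curve of Proposition \ref{prop:suff}. By Theorem \ref{thm:main1} it suffices to show that $\cK_1\neq\emptyset$. If $m_0,m_T\in L^q$, then $(m,v)\in\cK_1$. If $r>d(q-1)$, choose
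\[
\frac1r<\gamma<\frac1{d(q-1)},\qquad\e(t)=\Big(\frac{\min\{t,T-t\}}T\Big)^{\gamma}.
\]
By Lemma \ref{lem:moll}, the curve $t\mapsto m^{\e(t)}(t)$ joins $m_0$ to $m_T$ and solves \eqref{eq:FP} with flux $w^\e+R^\e+\dot\e S^\e$. Its cost is finite because $\dot\e\in L^p$. It belongs to $L^q(Q)$ because $\|m^\e(t)\|_q^q\le C\e^{-d(q-1)}$.

For (a), note that $\dist(m_T,\cS_h)\le W(m_T,\eta_h\star m_T)\le Ch$, and that $\sum_jh_j^{2-p}<\infty$ when $p<2$. For (b) and (c) it is enough, by Proposition \ref{prop:nec}, to exhibit one controlled curve ending at $m_T$. In case (b) take $m(t)=e^{(T-t)\Delta}m_T$ and $v=({\rm Id}+A)\nabla\log m+\dive A$. The cost is finite since $\iint|\nabla\log m|^2m\le\int m_T\log m_T$. In case (c) take $m(t)=m_T$ and $v=A\nabla\log m_T+\dive A$.
\end{proof}

\begin{remark}\label{rem:manifold}
Let $p\ge2$, and let $m_T$ be the normalized volume of a smooth closed submanifold $M\subset\T^d$, possibly a point. Then $m_T$ is reachable if and only if the columns of $\sigma$ are tangent to $M$ everywhere on $M$.

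If they are tangent, an integration by parts on $M$ shows that the constant curve solves \eqref{eq:FP} with a bounded drift. If not, there are a small ball $B$ centered on $M$ and a smooth function $\phi$ vanishing on $M\cap2B$ such that $|\sigma^\top\nabla\phi|\ge c$ on $2B$. For $|Z|\le h^{-1/4}$ we have
\[
\phi(y+h\sigma(y)Z)=\phi(y)+h\,\sigma^\top\nabla\phi(y)\cdot Z+O(h^{3/2}).
\]
Hence, as $h\to0$, every element of $\cS_h$ gives mass at most $C\kappa+o(1)$ to the $\kappa h$-neighborhood of $M\cap B$. Fixing $\kappa$ small, we get $\dist(m_T,\cS_h)\ge ch$ for small $h$, and so $\cN_p(m_T)=\infty$.

In particular, if $d(q-1)<r\le2$, the planning problem with target $\delta_{x_0}$ has a weak solution exactly when $\sigma(x_0)=0$.
\end{remark}

\section{Open questions and further directions}\label{sec:open}

$\bullet$ We have not excluded a singular part in the measure given by inequality (ii) of Definition \ref{def:weak}. It would be interesting to know for which $A$ and $r$ one can select $u$ so that equality holds in the sense of distributions, as in Theorem \ref{thm:Por}.

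\medskip

$\bullet$ When $r\le d(q-1)$ and the data are not in $L^q$, Theorem \ref{thm:main1} still applies, but Corollary \ref{cor:main} does not. An explicit criterion for finite action would have to combine $\cN_p$ with a measure of the concentration of the data.

\medskip

$\bullet$ The coercivity of $H$ means that the drift can act in every direction, and Lemmas \ref{lem:pair} and \ref{lem:switch} rely on this. Models in which it acts in some directions only, such as kinetic ones, need new arguments when the cost is not quadratic.

\end{document}
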